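\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateA}{Theorem \ref{thm:main}}
\newtheorem*{restateB}{Theorem \ref{thm:eff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textsf{The equivariant Ehrhart theory of the permutahedron\\ by counting cosets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Supina, and Vindas-Mel\'endez expressed the number of lattice points of a dilated permutahedron that are fixed by a permutation as a sum over set partitions. We give a short proof of their formula, starting from the inequalities of the permutahedron, in which each factor of each term counts the cosets of a lattice. We also give a short derivation of Stapledon's Effectiveness Conjecture for the permutahedron.
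\end{abstract}

\section{Introduction}

A group of symmetries of a lattice polytope permutes the lattice points of each dilate. The resulting characters are the subject of Stapledon's equivariant Ehrhart theory \cite{Stapledon}. For the symmetric group acting on the permutahedron, they were determined by Ardila, Supina, and Vindas-Mel\'endez \cite{ASuV}.

Their proof begins with the theorem of Ardila, Schindler, and Vindas-Mel\'endez \cite{ASV} that each fixed polytope is a zonotope. It cuts this zonotope into parallelotopes indexed by forests, finds their volumes, decides which of them contain lattice points, and adds up the results with a weighted form of Cayley's formula. Elia, Kim, and Supina \cite{EKS} adapted this method to graphic zonotopes; see also \cite{MMP}. Moci \cite{Moci} recently treated general zonotopes with symmetries by means of Dahmen--Micchelli spaces.

The final formula mentions no forests, and the purpose of this note is to prove it without them. We use no zonotopes or volumes either. The only result we quote in the proof is the classical inequality description of the permutahedron.

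The ideas we use instead have a history. The permutahedron tiles space as the Voronoi cell of a lattice \cite[Chapter 21]{ConwaySloane}. For the identity permutation, our Proposition \ref{prop:reps} is the complete multigraph case of a known fact: indegree sequences of root-connected orientations, or equivalently break divisors, represent the divisor classes of a given degree on a graph \cite{Gioan,ABKS}. Its proof uses energy minimization and the maximum principle, both familiar from chip-firing \cite{BakerShokrieh}. Konvalinka, Sulzgruber, and Tewari \cite{KST} identified the lattice points of a trimmed permutahedron with cosets equivariantly, and matched their fixed-point counts with the volumes of \cite{ASV} when the cycle lengths have greatest common divisor $1$. Closest in spirit is the work of Claesson, Dukes, Frankl\'in, and Stef\'ansson \cite{CDFS}. They count tournament score sequences, which are the orbits of lattice points of the permutahedron, by splitting them at tight inequalities and reducing modulo $n$. Our contribution is to carry out these steps inside the fixed space of a permutation, with its cycle lengths as weights, where they yield the entire quasipolynomial.

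\subsection{The Ehrhart quasipolynomials of the fixed polytopes}

Let $\Pi_n\subset\R^n$ be the convex hull of the permutations of $(1,2,\dots,n)$. For $\sigma\in S_n$, acting on coordinates, let $\Pi_n^\sigma=\{x\in\Pi_n:\sigma\cdot x=x\}$ and $L_{\Pi_n^\sigma}(t)=|t\Pi_n^\sigma\cap\Z^n|$.

Suppose the cycles of $\sigma$ have lengths $\lambda=(\ell_1,\dots,\ell_m)$. For $B\subseteq[m]$ put $\ell(B)=\sum_{j\in B}\ell_j$. Call a nonempty set $B$ \emph{$\lambda$-compatible} if some $\ell_j$ with $j\in B$ is odd, or if the smallest $2$-adic valuation among the $\ell_j$ with $j\in B$ occurs an even number of times. A set partition $\pi\vDash[m]$ is \emph{$\lambda$-compatible} if all its blocks are. Finally, set
\[
v_B=\gcd(\ell_j:j\in B)\cdot\ell(B)^{|B|-2},\qquad v_\pi=\prod_{B\in\pi}v_B .
\]

\begin{theorem}[{\cite[Theorem 1.1]{ASuV}}]\label{thm:main}
For every $\sigma\in S_n$ of cycle type $\lambda=(\ell_1,\dots,\ell_m)$ and every positive integer $t$,
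\[
L_{\Pi_n^\sigma}(t)=\sum_{\pi}v_\pi\, t^{m-|\pi|},
\]
where $\pi$ runs over all set partitions of $[m]$ if $t$ is even, and over the $\lambda$-compatible ones if $t$ is odd.
\end{theorem}

The proof has two steps. With suitable facets removed, a fixed polytope contains exactly one point from each coset of a certain lattice, so its lattice points are counted by an index. Each removed point splits into a point of a smaller half-open polytope and a point of a smaller closed one, and this produces the set partitions.

\subsection{Equivariant Ehrhart theory}

Stapledon collects these counts in the \emph{equivariant $H^*$-series}, a power series whose coefficients are virtual characters. For the permutahedron its value at $\sigma$ is
\begin{equation}\label{eq:Hstar}
H^*[z](\sigma)=\prod_{j=1}^m(1-z^{\ell_j})\cdot\Big(1+\sum_{t\ge1}L_{\Pi_n^\sigma}(t)z^t\Big).
\end{equation}
His Effectiveness Conjecture \cite[Conjecture 12.1]{Stapledon} asks for the equivalence of three properties of a lattice polytope with a finite group action:
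\begin{itemize}
\item[(i)] its toric variety has an invariant non-degenerate hypersurface;
\item[(ii)] every coefficient of $H^*[z]$ is the character of a representation;
\item[(iii)] $H^*[z]$ is a polynomial.
\end{itemize}
He proved that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) in general \cite[Sections 7 and 12]{Stapledon}. Using this, we also recover the second main result of \cite{ASuV}, with an explicit hypersurface in place of their discriminant computation.

\begin{theorem}[\cite{ASuV}]\label{thm:eff}
For $S_n$ acting on $\Pi_n$, each of {\upshape(i)}, {\upshape(ii)}, {\upshape(iii)} holds if and only if $n\le3$.
\end{theorem}

\subsection{An example}

\begin{example}
Take $\sigma=(12)\in S_4$ and $t=1$, so $\lambda=(2,1,1)$. Write $(x_1,x_2,x_3)$ for the fixed point $(x_1,x_1,x_2,x_3)$. The hexagon $\Pi_4^\sigma$ has six lattice points. If we remove its three edges on $x_2=1$, $x_3=1$, and $x_2+x_3=3$, four points remain:
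\[
(2,2,4),\quad(2,3,3),\quad(2,4,2),\quad(3,2,2).
\]
On them, $x_2-x_1$ takes each value modulo $4$ once. This is the term $v_{123}=4$. The removed points $(3,1,3)$ and $(3,3,1)$ give the terms $v_{13|2}=1$ and $v_{12|3}=1$. The partitions with $\{1\}$ as a block contribute nothing, because $2x_1=1+2$ has no integer solution.
\end{example}

\subsection{Organization}

Section \ref{sec:prelim} sets up the inequalities. Section \ref{sec:halfopen} treats the half-open polytopes, and Section \ref{sec:closed} treats the closed ones and proves Theorem \ref{thm:main}. Section \ref{sec:Hstar} deduces Theorem \ref{thm:eff}.

\section{Preliminaries}\label{sec:prelim}

Through Section \ref{sec:closed}, we fix $\sigma$ and the positive integer $t$. We will use the identity
\begin{equation}\label{eq:binom}
\binom{a+b+1}{2}=\binom{a+1}{2}+\binom{b+1}{2}+ab
\end{equation}
and the following theorem of Rado.

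\begin{theorem}[\cite{Rado}]\label{thm:Rado}
A point $p\in\R^n$ lies in $t\Pi_n$ if and only if $\sum_{i\in I}p_i\ge t\binom{|I|+1}{2}$ for all $I\subseteq[n]$, with equality for $I=[n]$.
\end{theorem}

\begin{definition}
Let $S\subseteq[m]$. The \emph{slack} of $x\in\Z^S$ at $A\subseteq S$ is
\[
s_x(A)=\sum_{j\in A}\ell_jx_j-t\binom{\ell(A)+1}{2},
\]
and $A$ is \emph{tight} for $x$ if $s_x(A)=0$. Define
\begin{align*}
H_S&=\{x\in\Z^S: s_x(S)=0\},\\
P_S&=\{x\in H_S: s_x(A)\ge0\text{ for all }A\subseteq S\},\\
Q_S&=\{x\in P_S: s_x(A)>0\text{ for all nonempty }A\subseteq S\text{ with }\min S\notin A\}.
\end{align*}
The set $P_\emptyset$ consists of the empty vector, and $Q_S$ is only defined for $S\neq\emptyset$.
\end{definition}

\begin{lemma}\label{lem:ineq}
We have $L_{\Pi_n^\sigma}(t)=|P_{[m]}|$.
\end{lemma}

\begin{proof}
A lattice point fixed by $\sigma$ has a constant value $x_j\in\Z$ on the $j$th cycle. If $I\subseteq[n]$ meets that cycle in $k_j$ elements, Rado's inequality for $I$ reads
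\[
\sum_j k_jx_j-\frac t2\Big(\sum_jk_j\Big)\Big(1+\sum_jk_j\Big)\ge0 .
\]
The left side is a concave function of $(k_1,\dots,k_m)$, so its minimum on the box $\prod_j[0,\ell_j]$ is attained at a vertex. Hence only unions of cycles need to be checked, and they give the conditions defining $P_{[m]}$.
\end{proof}

\section{The lattice points of the fixed polytope: the half-open case}\label{sec:halfopen}

Fix a nonempty $B\subseteq[m]$, and put $N=\ell(B)$ and $r=\min B$. Give $\Z^B$ the inner product $\ip xy=\sum_{j\in B}\ell_jx_jy_j$, and write $\be_A$ for the indicator vector of $A\subseteq B$. Define $\Phi:\Z^B\to\Z^B$ by
\[
\Phi(z)=t\big(Nz-\ip z{\be_B}\,\be_B\big),\qquad\text{that is,}\qquad
\Phi(z)_j=t\sum_{i\in B}\ell_i(z_j-z_i).
\]
Its kernel is $\Z\be_B$. Its image $\Lambda$ lies in $K=\{x\in\Z^B:\ip x{\be_B}=0\}$, so $H_B$ is a union of cosets of $\Lambda$.

\begin{proposition}\label{prop:reps}
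Every coset of $\Lambda$ in $H_B$ contains exactly one point of $Q_B$.
\end{proposition}

\begin{proof}
\emph{Existence.} Among the finitely many points $x$ of the coset that minimize $\ip xx$, choose one with $x_r$ smallest. Let $A\subseteq B$, $a=\ell(A)$, and $u=\Phi(\be_A)$. The coordinates of $u$ are $t(N-a)$ on $A$ and $-ta$ elsewhere. Since $\ip x{\be_B}=tN(N+1)/2$,
\[
\ip{x+u}{x+u}-\ip xx=2tN\ip x{\be_A}-t^2aN(N+1)+t^2aN(N-a)=2tN\,s_x(A).
\]
Thus $s_x(A)\ge0$. If $A$ were nonempty and tight with $r\notin A$, then $x+u$ would be another minimizer, with smaller $r$th coordinate $x_r-ta$. Therefore $x\in Q_B$.

\medskip\noindent
\emph{Uniqueness.} Suppose that $x,y\in Q_B$ are distinct and $y-x=\Phi(z)$. Then $z$ is not constant, so $z_r$ is not both its largest and its smallest coordinate. Exchanging $x$ and $y$ negates $z$, so we may assume that the set $A$ where $z$ is largest does not contain $r$. Put $a=\ell(A)$. For $j\in A$ we have $y_j-x_j=t\sum_i\ell_i(z_j-z_i)\ge t(N-a)$. Using $s_y(B)=0$ and \eqref{eq:binom}, we reach the contradiction
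\[
0<s_x(A)+s_y(B\setminus A)=ta(N-a)-\ip{y-x}{\be_A}\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:count}
If $t$ is even or $B$ is $\lambda$-compatible, then $|Q_B|=v_B\,t^{|B|-1}$. Otherwise $Q_B$ is empty.
\end{proposition}

\begin{proof}
Let $g=\gcd(\ell_j:j\in B)$. The map $z\mapsto\ip z{\be_B}$ has image $g\Z$ and kernel $K$, and sends $\be_B$ to $N$. On $K$, which has rank $|B|-1$, the map $\Phi$ is multiplication by $tN$. Hence
\[
\Lambda/tNK\;\cong\;\Z^B/(K+\Z\be_B)\;\cong\;g\Z/N\Z .
\]
If $H_B$ is nonempty, it is a translate of $K$, and Proposition \ref{prop:reps} gives
\[
|Q_B|=[K:\Lambda]=\frac{[K:tNK]}{[\Lambda:tNK]}=\frac{(tN)^{|B|-1}}{N/g}=v_B\,t^{|B|-1}.
\]

Now $H_B$ is nonempty exactly when $g$ divides $tN(N+1)/2$, that is, when $t\,(N/g)(N+1)$ is even. This holds if $t$ is even. It also holds if some $\ell_j$ with $j\in B$ is odd, for then $g$ is odd and $N/g\equiv N\pmod 2$. In the remaining case $t(N+1)$ is odd, and the condition is that $N/g=\sum_{j\in B}\ell_j/g$ be even. The odd terms of this sum come from the $\ell_j$ of smallest $2$-adic valuation, so the condition is $\lambda$-compatibility.
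\end{proof}

\section{The lattice points of the fixed polytope: the closed case}\label{sec:closed}

\begin{proposition}\label{prop:split}
Let $S\subseteq[m]$ be nonempty and $r=\min S$. Then
\[
|P_S|=\sum_{r\in B\subseteq S}|Q_B|\cdot|P_{S\setminus B}| .
\]
\end{proposition}

\begin{proof}
Given a decomposition $S=A\sqcup B$ with $r\in B$, identify a pair $(y,w)\in\Z^A\times\Z^B$ with the point $x=(y,\;w+t\ell(A)\be_B)\in\Z^S$. For $C\subseteq A$ and $D\subseteq B$, identity \eqref{eq:binom} gives
\begin{equation}\label{eq:split}
s_x(C\cup D)=s_y(C)+s_w(D)+t\,\ell(A\setminus C)\,\ell(D).
\end{equation}
We show that $(A,y,w)\mapsto x$ is a bijection from the triples with $y\in P_A$ and $w\in Q_B$ onto $P_S$.

For such a triple, the three terms on the right of \eqref{eq:split} are nonnegative, and they vanish when $C=A$ and $D=B$. Hence $x\in P_S$. The set $A$ is tight for $x$. If $C\cup D$ is tight and avoids $r$, then $s_w(D)=0$, which forces $D=\emptyset$. So $A$ is the largest tight set avoiding $r$, and $x$ determines the triple.

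Conversely, given $x\in P_S$, choose $A$ maximal among the tight sets avoiding $r$; the empty set is one such set. Let $(y,w)$ be the corresponding pair. Taking $D=\emptyset$ in \eqref{eq:split} gives $s_y(C)=s_x(C)$, so $y\in P_A$. Taking $C=A$ then gives $s_w(D)=s_x(A\cup D)$. This is nonnegative and vanishes for $D=B$. By the maximality of $A$, it is positive when $D$ is nonempty and avoids $r$. Hence $w\in Q_B$.
\end{proof}

\begin{restateA}
We have $L_{\Pi_n^\sigma}(t)=\sum_\pi v_\pi\,t^{m-|\pi|}$, summed over all $\pi\vDash[m]$ if $t$ is even, and over the $\lambda$-compatible $\pi\vDash[m]$ if $t$ is odd.
\end{restateA}

\begin{proof}
Lemma \ref{lem:ineq} and repeated use of Proposition \ref{prop:split} give
\[
L_{\Pi_n^\sigma}(t)=|P_{[m]}|=\sum_{\pi\vDash[m]}\ \prod_{B\in\pi}|Q_B| .
\]
By Proposition \ref{prop:count}, the product is $v_\pi\,t^{m-|\pi|}$ if $t$ is even or $\pi$ is $\lambda$-compatible, and it is $0$ otherwise.
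\end{proof}

The leading coefficient for even $t$ is $n^{m-2}\gcd(\ell_1,\dots,\ell_m)$, so the volume formula of \cite{ASV} follows as well.

\section{The equivariant \texorpdfstring{$H^*$}{H*}-series of the permutahedron}\label{sec:Hstar}

\subsection{Polynomiality}

\begin{proposition}\label{prop:pole}
If $n\ge4$, then $H^*[z]$ is not a polynomial.
\end{proposition}

\begin{proof}
Let $\sigma$ be a transposition, so $\lambda=(2,1,\dots,1)$ and $m=n-1$. The incompatible partitions are those having $\{1\}$ as a block. By Theorem \ref{thm:main}, $L_{\Pi_n^\sigma}(t)=p(t)+(-1)^tq(t)$ for polynomials $p$ and $q$, where
\[
q(t)=\frac12\sum_{\pi\vDash[m]:\ \{1\}\in\pi}v_\pi\,t^{m-|\pi|}
\]
has degree $m-2\ge1$. The series on the right of \eqref{eq:Hstar} therefore has a pole of order at least $2$ at $z=-1$. It is multiplied by $(1-z^2)(1-z)^{n-2}$, whose zero there is simple.
\end{proof}

\subsection{Invariant non-degenerate hypersurfaces}

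Let $f$ be a polynomial with Newton polytope $\Pi_n$. For a nonempty face $F$, possibly $\Pi_n$ itself, let $f_F$ be the sum of the terms of $f$ with exponents in $F$. The hypersurface $f=0$ is \emph{non-degenerate} if no $f_F$ vanishes together with its gradient at a point of $(\C^*)^n$. This condition on $f_F$ is unchanged when $f_F$ is divided by a monomial.

\begin{proposition}\label{prop:hyp}
For $n\le3$, the symmetric polynomial $f=\sum_{w\in S_n}x_1^{w(1)}\cdots x_n^{w(n)}$ defines a non-degenerate hypersurface.
\end{proposition}

\begin{proof}
Up to a monomial factor, $f_F$ is $1$ for a vertex and $x_i+x_j$ for an edge, and these satisfy the condition. The only other face is the hexagon $\Pi_3$, where
\[
f=(x_1x_2x_3)^2(pq-3),\qquad p=x_1+x_2+x_3,\qquad q=x_1^{-1}+x_2^{-1}+x_3^{-1}.
\]
At a singular zero we would have $pq=3$ and $q-p/x_i^2=0$ for each $i$. Then $x_1^2=x_2^2=x_3^2$, so $pq=(1\pm1\pm1)^2\in\{1,9\}$, a contradiction.
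\end{proof}

\begin{restateB}
For $S_n$ acting on $\Pi_n$, each of {\upshape(i)}, {\upshape(ii)}, {\upshape(iii)} holds if and only if $n\le3$.
\end{restateB}

\begin{proof}
Proposition \ref{prop:hyp} gives (i) for $n\le3$, and Proposition \ref{prop:pole} rules out (iii) for $n\ge4$. Stapledon's implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) complete the proof.
\end{proof}

\end{document}
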